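\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\ind}{\mathbf{1}}

\title[Poisson occupancy by counting overlaps]{Poisson occupancy on permuted regular graphs\\ by counting overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a sequence of regular directed graphs on $d$ vertices, relabel the vertices uniformly at random before each one is crossed, and count the paths from a fixed vertex to each endpoint. Chiclana proved that the empirical law of these counts is close to Poisson in Wasserstein distance, at a rate that depends only on $d$ and the degrees.

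We give a short, elementary proof of this theorem, with the constant $14$ reduced to $7$. The error is measured throughout by the $\ell^2$ distance between distribution functions. Its variance over one layer is then controlled by a single fact: two random neighborhoods in any $r$-regular graph share $r^2/d$ vertices on average. The proof needs no Poincar\'e inequality on the symmetric group and no Fourier analysis. It also gives the local and Berry--Esseen estimates at once.
\end{abstract}

\maketitle

\section{Introduction}

When about $\lambda d$ balls are dropped independently and uniformly into $d$ boxes, the fraction of boxes that receive $k$ balls is close to $e^{-\lambda}\lambda^k/k!$. Chiclana \cite{Chiclana} found the same law in a model with much less independence, where the balls are the paths through a sequence of randomly relabelled graphs and the boxes are their endpoints.

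To define the model, call a $d\times d$ matrix an \emph{$r$-regular kernel} if every row and every column has $r$ entries equal to $1/r$ and all its other entries equal to $0$. Let $L\geq1$, let $P_t$ be an $r_t$-regular kernel for $1\leq t\leq L$, and let $\Pi_1,\ldots,\Pi_L$ be independent uniform permutation matrices. Put
\[
R_t=\Pi_1P_1\cdots\Pi_tP_t,\qquad
B_t=\prod_{s=1}^t r_s,\qquad
\lambda_t=\frac{B_t}{d},\qquad
S_L=\frac1d\sum_{t=1}^L r_t .
\]
The integer $N_t(i,j)=B_t(R_t)_{ij}$ counts the paths from $i$ to $j$ through the first $t$ layers. The object of study is the random probability measure
\[
\nu_t^{(i)}=\frac1d\sum_{j=1}^d\delta_{N_t(i,j)} .
\]
The following is the main theorem of \cite[Theorem~1.1]{Chiclana}, where it appears with $14$ in place of $7$.

\begin{theorem}\label{thm:main}
If $S_L\leq1/4$, then for each starting vertex $i$,
\[
\E W_1\bigl(\nu_L^{(i)},\Pois(\lambda_L)\bigr)
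\leq
7\lambda_L\sqrt{1+\lambda_L}\,
\sqrt{S_L\frac{\log(1/S_L)}{\log\log(1/S_L)}} .
\]
Hence $\E W_1\bigl(\nu_L^{(i)},\Pois(\lambda)\bigr)\to0$ whenever $S_L\to0$ and $\lambda_L\to\lambda\in[0,\infty)$.
\end{theorem}

The proof also yields the local and Berry--Esseen bounds of \cite[Theorems~1.2 and~1.3]{Chiclana}, whose constants there are $12\sqrt2/\pi$ and $\sqrt{18}$.

\begin{theorem}\label{thm:local}
If $S_L\leq1/2$ and $Z\sim\Pois(\lambda_L)$, then for each $i$,
\begin{align*}
\E\sup_{k\geq0}\bigl|\nu_L^{(i)}(\{k\})-\Pp(Z=k)\bigr|&\leq\sqrt{12}\,\lambda_L\sqrt{S_L},\\
\E\sup_{m\geq0}\bigl|\nu_L^{(i)}([0,m])-\Pp(Z\leq m)\bigr|&\leq\sqrt{6}\,\lambda_L\sqrt{S_L}.
\end{align*}
\end{theorem}

\subsection{Main ingredients}

Both theorems come from one estimate in the Cram\'er distance, that is, the $\ell^2$ distance between distribution functions.

\begin{theorem}\label{thm:cramer}
If $S_L\leq1/2$ and $Z\sim\Pois(\lambda_L)$, then for each $i$,
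\[
\E\sum_{m\geq0}\bigl(\nu_L^{(i)}([0,m])-\Pp(Z\leq m)\bigr)^2\leq6\lambda_L^2S_L .
\]
\end{theorem}

A layer of degree $r$ replaces the current counts by sums of $r$ of them. On average this is nearly an $r$-fold convolution, which preserves the Poisson family. The difficulty is to bound the fluctuation around the average, uniformly in the graph.

In the Cram\'er distance, the variance is exactly
\[
\tfrac12\bigl(\E h(K')-\E h(K)\bigr)
\]
for a function $h$ that does not depend on the graph. Here $r-K$ is the overlap of two random neighborhoods of the graph, and $r-K'$ is the overlap of two independent uniform $r$-sets. Regularity forces $\E K=\E K'$, so the linear part of $h$ cancels. The triangle inequality and a sign flip show that $h$ is nearly linear. This is Lemma~\ref{lem:variance}, the new step of the paper.

\subsection{Relation to previous work}

For classical occupancy problems we refer to \cite{BHJ}. The only earlier proof of Theorem~\ref{thm:main} that we know is that of \cite{Chiclana}. It follows the empirical generating function at each point of the complex unit disk. It bounds the one-layer variance by combining the spectral gap of the random transposition walk \cite{DS} with an analysis of the effect of one transposition. It then passes from a binomial to a Poisson generating function, and reaches Theorem~\ref{thm:cramer}, with constant $18$, through Abel summation and Parseval's identity. None of these steps is needed in our proof.

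We do keep two ideas from \cite{Chiclana}. One is the induction over layers, in which the error is divided by the number of paths and split into bias and fluctuation. The other is the truncation that leads from $\ell^2$ to $W_1$, including the choice of its level. In addition, Lemma~\ref{lem:mean} uses a one-draw form of the usual coupling of samples with and without replacement, which appears in \cite[Lemma~3.2]{Chiclana}.

The distance goes back to Cram\'er \cite{Cramer}. Its expression through mean absolute differences is the one-dimensional case of Sz\'ekely's energy identity; see \cite{RS}. Its behavior under convolution makes it an ideal metric in the sense of Zolotarev \cite{Zolotarev}; see \cite{Bellemare}. Sorting the terms of a variance by the overlap of two index sets is Hoeffding's device for $U$-statistics \cite{Hoeffding}, and is standard for incomplete ones \cite{Blom,Lee}. In that language, one layer is an incomplete $U$-statistic of a finite population over an equireplicate design; see \cite{MA} for recent work on such designs with independent data. Everything we use from these sources is proved below.

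The proofs of Theorems~\ref{thm:main}--\ref{thm:cramer} end in Section~\ref{sec:poisson}. Section~\ref{sec:pgf} is a supplement, showing that the same argument recovers the generating function estimate of \cite{Chiclana}.

\section{Notation and setup}

Write $[d]=\{1,\ldots,d\}$ and $\N=\{0,1,\ldots\}$. All measures below live on $\N$ and have a finite first moment. For a signed measure $\eta$, set
\[
T_\eta(m)=\eta\bigl((m,\infty)\bigr),\qquad
\|\eta\|^2=\sum_{m\geq0}T_\eta(m)^2 .
\]
Thus $\|\cdot\|$ is a Hilbert seminorm, and the sum in Theorem~\ref{thm:cramer} is $\|\nu_L^{(i)}-\Pois(\lambda_L)\|^2$.

The tails $T_\mu(m)$ of a probability measure $\mu$ add up to its mean. The distance $W_1(\mu,\nu)$ is the supremum of $\int f\,d(\mu-\nu)$ over $1$-Lipschitz $f$. This integral equals $\sum_m(f(m+1)-f(m))T_{\mu-\nu}(m)$, so
\begin{equation}\label{eq:W1}
W_1(\mu,\nu)=\sum_{m\geq0}|T_\mu(m)-T_\nu(m)| .
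\end{equation}

\begin{lemma}\label{lem:norm}
Let $\mu,\mu',\nu,\nu'$ be probability measures.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\mu-\nu\|\leq W_1(\mu,\nu)\leq\E|X-Y|$ for any coupling of $X\sim\mu$ and $Y\sim\nu$.
\item $\|\mu*\mu'-\nu*\nu'\|\leq\|\mu-\nu\|+\|\mu'-\nu'\|$.
\item $\|\mu\|^2=\E X-\frac12\E|X-X'|$ for independent $X,X'\sim\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:W1}, since the $\ell^2$ norm is at most the $\ell^1$ norm, and from the definition of $W_1$. For (ii), translating both $\mu$ and $\nu$ by $n\in\N$ leaves $\|\mu-\nu\|$ unchanged. Averaging over $n\sim\mu'$ gives $\|\mu*\mu'-\nu*\mu'\|\leq\|\mu-\nu\|$, and in the same way $\|\nu*\mu'-\nu*\nu'\|\leq\|\mu'-\nu'\|$. For (iii), sum $T_\mu(m)^2=\Pp(\min(X,X')>m)$ over $m$, and use $2\min(X,X')=X+X'-|X-X'|$.
\end{proof}

\section{Path multiplicities and one-step estimates}

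Let $\Gamma_t(j)=\{k:(P_t)_{kj}>0\}$, and let $\pi_t$ be the permutation for which $(x\Pi_t)_k=x_{\pi_t(k)}$ for all row vectors $x$. Since $R_t=R_{t-1}\Pi_tP_t$,
\begin{equation}\label{eq:recursion}
N_0(i,j)=\ind_{\{i=j\}},\qquad
N_t(i,j)=\sum_{k\in\pi_t(\Gamma_t(j))}N_{t-1}(i,k).
\end{equation}

In this section we study a single step of \eqref{eq:recursion}. Fix $r\leq d/2$ and $r$-element sets $\Gamma(1),\ldots,\Gamma(d)\subset[d]$ such that each point of $[d]$ lies in exactly $r$ of them. Fix also $x\in\N^d$, and write $x(A)=\sum_{k\in A}x_k$. With $\pi$ a uniform permutation of $[d]$, put $A_j=\pi(\Gamma(j))$ and
\[
\mu=\frac1d\sum_{k=1}^d\delta_{x_k},\qquad
\nu=\frac1d\sum_{j=1}^d\delta_{x(A_j)},\qquad
\bar\nu=\E\nu .
\]
Let $\theta$ be the mean of $\mu$. Then $\nu$ has mean $r\theta$ for every $\pi$. The variables $X_s=x_{\pi(s)}$ are exchangeable with law $\mu$. Since each $A_j$ is a uniform $r$-set, $\bar\nu$ is the law of $X_1+\cdots+X_r$.

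\subsection{The mean}

\begin{lemma}\label{lem:mean}
We have
\[
\|\bar\nu-\Pois(r\theta)\|\leq r\|\mu-\Pois(\theta)\|+r\theta\,\frac{r-1}{d}.
\]
\end{lemma}

\begin{proof}
Let $\mu_s$ be the law of $\Sigma_s=X_1+\cdots+X_s$, and fix $1\leq s<r$. Take $U$ uniform on $[d]$ and independent of $\pi$, and let $V=\max(U,s+1)$. Then $\Sigma_s+X_U\sim\mu_s*\mu$, while $\Sigma_s+X_V\sim\mu_{s+1}$ by exchangeability. Since $\Pp(U\neq V)=s/d$, Lemma~\ref{lem:norm}(i) gives
\[
\|\mu_{s+1}-\mu_s*\mu\|\leq\E|X_U-X_V|\leq\frac{2s\theta}{d}.
\]
By Lemma~\ref{lem:norm}(ii), therefore,
\[
\|\mu_{s+1}-\Pois((s+1)\theta)\|
\leq\|\mu_s-\Pois(s\theta)\|+\|\mu-\Pois(\theta)\|+\frac{2s\theta}{d}.
\]
Sum over $s=1,\ldots,r-1$.
\end{proof}

\subsection{The variance}

\begin{lemma}\label{lem:variance}
We have
\[
\E\|\nu-\bar\nu\|^2\leq2(r\theta)^2\,\frac{r-1}{d}.
\]
\end{lemma}

\begin{proof}
Let $(A,B)=(A_J,A_{J'})$, where $J,J'$ are uniform on $[d]$ and $J,J',\pi$ are independent. Let $A',B'$ be independent uniform $r$-subsets of $[d]$. Given $\pi$, the sums $x(A),x(B)$ are independent with law $\nu$, whereas $x(A'),x(B')$ are independent with law $\bar\nu$. Both laws have mean $r\theta$, so Lemma~\ref{lem:norm}(iii) gives
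\begin{equation}\label{eq:energy}
2\,\E\|\nu-\bar\nu\|^2=2\,\E\|\nu\|^2-2\|\bar\nu\|^2
=\E|x(A')-x(B')|-\E|x(A)-x(B)| .
\end{equation}

Put $K=|A\setminus B|$ and $K'=|A'\setminus B'|$. For either pair, a given point lies in both sets with probability $(r/d)^2$. Hence
\begin{equation}\label{eq:overlap}
\E(r-K)=\E(r-K')=\frac{r^2}{d}.
\end{equation}
For $0\leq k\leq r$, define
\[
Y_k=\xi_1+\cdots+\xi_k,\qquad \xi_s=X_{2s-1}-X_{2s},\qquad h(k)=\E|Y_k| .
\]
The law of $(A,B)$ is invariant under permutations of $[d]$. So, given $K=k$, the sets $A\setminus B$ and $B\setminus A$ form a uniform pair of disjoint $k$-sets, and $x(A)-x(B)$ is distributed as $Y_k$. The same holds for $(A',B')$. Thus the right side of \eqref{eq:energy} equals $\E h(K')-\E h(K)$.

Next we show that $h$ is nearly linear. For integers $a,b$,
\begin{equation}\label{eq:flip}
\tfrac12\bigl(|a+b|+|a-b|\bigr)=|a|+|b|-\min(|a|,|b|),
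\qquad 0\leq\min(|a|,|b|)\leq|a||b| .
\end{equation}
Let $0\leq k<r$. Exchanging $X_{2k+1}$ and $X_{2k+2}$ reverses the sign of $\xi_{k+1}$ and fixes $Y_k$. Hence \eqref{eq:flip}, with $a=Y_k$ and $b=\xi_{k+1}$, gives
\[
0\leq h(k)+h(1)-h(k+1)\leq\E|Y_k||\xi_{k+1}|\leq4k\,\E X_1X_2\leq4k\theta^2 .
\]
Here we used $|\xi_s|\leq X_{2s-1}+X_{2s}$, and then
$d(d-1)\E X_1X_2=(d\theta)^2-\sum_v x_v^2\leq d(d-1)\theta^2$.

So every increment of $h$ lies in $[h(1)-\varepsilon,\,h(1)]$, where $\varepsilon=4(r-1)\theta^2$. In particular,
\[
h(r)-h(K)\leq h(1)(r-K),\qquad
h(r)-h(K')\geq(h(1)-\varepsilon)(r-K').
\]
Take expectations and subtract. The terms in $h(1)$ cancel by \eqref{eq:overlap}, leaving
$\E h(K')-\E h(K)\leq\varepsilon r^2/d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cramer}}\label{sec:induction}

Fix $i$ and write $\nu_t=\nu_t^{(i)}$. This measure always has mean $\lambda_t$. Set
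\[
D_t=\frac{\|\nu_t-\Pois(\lambda_t)\|}{\lambda_t},\qquad s_t=\frac{r_t-1}{d}.
\]
The tails of $\nu_t$ and of $\Pois(\lambda_t)$ are nonnegative sequences, each with sum $\lambda_t$. Hence $\lambda_t^2D_t^2\leq\|\nu_t\|^2+\|\Pois(\lambda_t)\|^2\leq2\lambda_t^2$, that is, $D_t\leq\sqrt2$.

The measure $\nu_0$ is Bernoulli with mean $p=1/d$. The differences $T_{\nu_0}(m)-T_{\Pois(p)}(m)$ sum to zero, and only the one at $m=0$ is positive. Therefore
\[
\|\nu_0-\Pois(p)\|\leq W_1(\nu_0,\Pois(p))=2(p-1+e^{-p})\leq p^2,
\]
and $D_0\leq1/d$.

For $t\geq1$ we have $r_t\leq d/2$, because $S_L\leq1/2$. Condition on $\pi_1,\ldots,\pi_{t-1}$. By \eqref{eq:recursion}, Lemmas~\ref{lem:mean} and~\ref{lem:variance} apply with $x_k=N_{t-1}(i,k)$, $\mu=\nu_{t-1}$, $\nu=\nu_t$ and $r\theta=\lambda_t$. A mean square error is the squared bias plus the variance, so
\begin{equation}\label{eq:step}
\E\bigl[D_t^2\mid\pi_1,\ldots,\pi_{t-1}\bigr]
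\leq(D_{t-1}+s_t)^2+2s_t
\leq D_{t-1}^2+6s_t .
\end{equation}
The last inequality uses $D_{t-1}\leq\sqrt2$ and $s_t\leq1/2$. Summing over the layers,
\[
\E D_L^2\leq\frac1{d^2}+6\Bigl(S_L-\frac Ld\Bigr)\leq6S_L .
\]
This proves Theorem~\ref{thm:cramer}.\qed

\section{Quantitative Poisson approximation}\label{sec:poisson}

We abbreviate $\lambda=\lambda_L$, $S=S_L$ and $\nu=\nu_L^{(i)}$. For $Z\sim\Pois(\lambda)$, let
\[
c_m=\nu([0,m])-\Pp(Z\leq m)=\Pp(Z>m)-T_\nu(m),\qquad m\geq0 .
\]
Theorem~\ref{thm:cramer} and Jensen's inequality give
\begin{equation}\label{eq:c}
\E\|c\|_{\ell^2}\leq\lambda\sqrt{6S}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
With $c_{-1}=0$, the two errors are $|c_k-c_{k-1}|\leq\sqrt2\,\|c\|_{\ell^2}$ and $|c_m|\leq\|c\|_{\ell^2}$. Apply \eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The means of $\nu$ and $Z$ agree, so $\sum_m c_m=0$. Also $c_m\leq\Pp(Z>m)$. By \eqref{eq:W1} and the Cauchy--Schwarz inequality, for any integer $n\geq1$,
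\[
W_1(\nu,\Pois(\lambda))=2\sum_{m\geq0}(c_m)_+
\leq2\sqrt n\,\|c\|_{\ell^2}+2\sum_{m\geq n}\Pp(Z>m).
\]
The last sum is at most $\E[Z\ind_{\{Z>n\}}]=\lambda\Pp(Z\geq n)$. Put
\[
a=\log(1/S)>1,\qquad y=(1+\lambda)\frac{a}{\log a}\geq e,\qquad n=\lceil y\rceil\leq\tfrac32y .
\]
Markov's inequality gives
\[
\Pp(Z\geq n)\leq a^{-n}\,\E a^Z\leq e^{-(1+\lambda)a+\lambda(a-1)}\leq e^{-a}=S .
\]
Combining these bounds with \eqref{eq:c}, and using $2S\leq\sqrt S\leq\sqrt{yS}$, we obtain
\[
\E W_1(\nu,\Pois(\lambda))\leq2\lambda\sqrt{6nS}+2\lambda S\leq7\lambda\sqrt{yS}.
\]
This is the stated inequality. The limit statement follows from it, because Lemma~\ref{lem:norm}(i) and the additivity of Poisson laws give $W_1(\Pois(\alpha),\Pois(\beta))\leq|\alpha-\beta|$.
\end{proof}

\section{The probability generating function}\label{sec:pgf}

Write $G_\mu(z)=\sum_k\mu(\{k\})z^k$. Although we had no need for it, the overlap argument also proves \cite[Theorem~1.5]{Chiclana}, with $9$ in place of $18$.

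\begin{theorem}
If $S_L\leq1/2$, then for each $i$ and each complex $z$ with $|z|\leq1$,
\[
\E\bigl|G_{\nu_L^{(i)}}(z)-e^{\lambda_L(z-1)}\bigr|^2\leq9\lambda_L^2|1-z|^2S_L .
\]
\end{theorem}

\begin{proof}
First let $|z|=1$ and $z\neq1$. Replace $\|\eta\|$ by the Hilbert seminorm $\|\eta\|_z=|\sum_mT_\eta(m)z^m|$. For probability measures,
\[
\|\mu-\nu\|_z=\frac{|G_\mu(z)-G_\nu(z)|}{|1-z|}.
\]
Lemma~\ref{lem:norm}(i) still holds by the definition of $\|\cdot\|_z$. Part (ii) holds because convolution multiplies generating functions, which have modulus at most one. Lemma~\ref{lem:mean} and the bound $D_0\leq1/d$ are therefore unchanged, and (i) gives $D_t\leq2$.

Let $\rho(n)=|1-z^n|^2/|1-z|^2$ for $n\in\mathbb Z$. For independent $X,X'\sim\mu$ we have $2-2|G_\mu(z)|^2=|1-z|^2\,\E\rho(X-X')$. Hence the analogue of \eqref{eq:energy} is
\[
2\,\E\|\nu-\bar\nu\|_z^2=\E\rho\bigl(x(A')-x(B')\bigr)-\E\rho\bigl(x(A)-x(B)\bigr).
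\]
The addition formula for the cosine replaces \eqref{eq:flip} by
\[
\tfrac12\bigl(\rho(a+b)+\rho(a-b)\bigr)=\rho(a)+\rho(b)-\frac{|1-z^a|^2|1-z^b|^2}{2|1-z|^2}.
\]
The subtracted term lies in $[0,2|a||b|]$, since $|1-z^n|^2\leq2|n||1-z|$. So the proof of Lemma~\ref{lem:variance}, with $h(k)=\E\rho(Y_k)$, gives twice the bound stated there. Inequality \eqref{eq:step} now has the right side $(D_{t-1}+s_t)^2+4s_t\leq D_{t-1}^2+9s_t$, and summing gives $\E D_L^2\leq9S_L$.

In the notation of Section~\ref{sec:poisson}, we have shown that $\E|\sum_mc_mz^m|^2\leq9\lambda^2S$ for $|z|=1$, $z\neq1$. The left side is a finite average of squared moduli of absolutely convergent power series. It is thus continuous on the closed disk and subharmonic inside, and the maximum principle extends the bound to all $|z|\leq1$. It remains to note that $G_\nu(z)-e^{\lambda(z-1)}=(1-z)\sum_mc_mz^m$.
\end{proof}

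\begin{thebibliography}{99}

\bibitem{BHJ}
A.~D. Barbour, L.~Holst and S.~Janson, \emph{Poisson Approximation}, Oxford University Press, 1992.

\bibitem{Bellemare}
M.~G. Bellemare, I.~Danihelka, W.~Dabney, S.~Mohamed, B.~Lakshminarayanan, S.~Hoyer and R.~Munos, \emph{The Cram\'er distance as a solution to biased Wasserstein gradients}, arXiv:1705.10743, 2017.

\bibitem{Blom}
G.~Blom, \emph{Some properties of incomplete $U$-statistics}, Biometrika \textbf{63} (1976), 573--580.

\bibitem{Chiclana}
R.~Chiclana, \emph{Poisson occupancy of paths on permuted regular graphs}, arXiv:2610.14724, 2026.

\bibitem{Cramer}
H.~Cram\'er, \emph{On the composition of elementary errors}, Skand. Aktuarietidskr. \textbf{11} (1928), 13--74 and 141--180.

\bibitem{DS}
P.~Diaconis and M.~Shahshahani, \emph{Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 159--179.

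\bibitem{Hoeffding}
W.~Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem{Lee}
A.~J. Lee, \emph{$U$-Statistics: Theory and Practice}, Marcel Dekker, 1990.

\bibitem{MA}
C.~Miglioli and J.~Awan, \emph{Incomplete $U$-statistics of equireplicate designs: Berry--Esseen bound and efficient construction}, arXiv:2510.20755, 2025.

\bibitem{RS}
M.~L. Rizzo and G.~J. Sz\'ekely, \emph{Energy distance}, WIREs Comput. Stat. \textbf{8} (2016), 27--38.

\bibitem{Zolotarev}
V.~M. Zolotarev, \emph{Metric distances in spaces of random variables and their distributions}, Math. USSR-Sb. \textbf{30} (1976), 373--401.

\end{thebibliography}

\end{document}
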